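\documentclass[oneside,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QRC}{\mathsf{QRC}}
\newcommand{\QRCf}{\mathsf{QRC}^{\mathsf f}}
\newcommand{\QRCt}{\mathcal{QRC}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\isig}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\gnum}[1]{\ulcorner #1\urcorner}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\last}{\mathrm{end}}
\newcommand{\st}{\mathrm{st}}
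\newcommand{\Stay}{\mathrm{Stay}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\is}{^{\circ}}
\newcommand{\ois}{^{\circledcirc}}
\newcommand{\eps}{\varepsilon}

\title{A Polymodal Escape from Vardanyan's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Vardanyan's Theorem, the quantified provability logic of Peano Arithmetic is $\Pi^0_2$ complete. De Almeida Borges and Joosten showed that its strictly positive fragment $\QRC_1$ is decidable, and that it is the quantified logic of consistency over every sound c.e.\ extension of $\isig1$. We extend their theorem to the whole arithmetical reflection hierarchy, with a modality for each notion of $n$-consistency and one for full uniform reflection. The resulting logic needs an axiom beyond those of $\QRC_1$ and of the propositional Reflection Calculus. We axiomatize it, show that it is $\NP$ complete, and determine exactly the c.e.\ extensions of $\isig1$ for which it is arithmetically complete. These include all the sound ones, and one realization refutes all underivable sequents at once. We also axiomatize the strictly positive fragment of the quantified logic of $n$-provability, which is a strictly stronger system as soon as there are two modalities.
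\end{abstract}

\section{Introduction}

Solovay \cite{Solovay} proved that the propositional laws of provability in Peano Arithmetic ($\PA$) form a decidable modal logic. Nothing of the kind holds for the full language with quantifiers. Vardanyan \cite{Vardanyan} showed that the quantified provability logic of $\PA$ is $\Pi^0_2$ complete, and Visser and de Jonge \cite{VdJ} extended this to a wide class of theories.

De Almeida Borges and Joosten \cite{QRC1,Escape} recovered decidability by keeping only sequents $\varphi\vdash\psi$ between formulas built with $\top$, $\land$, $\forall$ and $\Diamond$. Such a formula denotes a theory extending a base theory $T$: conjunction and universal quantification are unions, and $\Diamond\varphi$ asserts the consistency of $\varphi$. The main theorem of \cite{Escape} says that, if $T$ is a sound c.e.\ extension of $\isig1$, then the provable inclusions between these theories are axiomatized by the calculus $\QRC_1$.

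More is now known about $\QRC_1$. It is complete for Heyting Arithmetic \cite{HA}. It has cut-free presentations and interpolation properties, by work of Joosten and Perini Brogi \cite{JPB} and of Nedeljkovi\'c \cite{Ned}, who also proved it $\NP$ complete (an independent proof is reported in \cite{JPJ}). Joosten, Perini Brogi and de Jongh \cite{JPJ} determined the corresponding logics of true principles.

All of these results concern one modality, whereas the proof-theoretic uses of reflection calculi need many. The propositional Reflection Calculus $\RC$ of Dashkov and Beklemishev \cite{Dashkov,Bek12} has a modality $\dia n$ for $n$-consistency for each $n$. Beklemishev \cite{Bek14} added $\dia\omega$ for full uniform reflection and proved arithmetical completeness over $\PA$. It is asked in \cite{Escape} whether $\QRC_1$ has a decidable polymodal extension, and uniform completeness is proposed there as a further goal. We know of no earlier solution to either problem, and we solve both.

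Let $1\le\Lambda\le\omega+1$, and consider the modalities $\dia\alpha$ with $\alpha<\Lambda$. A realization $\cdot\is$ turns each formula $\varphi$ into an axiomatization $\varphi\is$ of an extension of $T$ (Section~\ref{sec:arith}). Write $\psi\is\sqsubseteq\varphi\is$ for the arithmetical formula $\forall\theta\,(\Box_{\psi\is}\theta\to\Box_{\varphi\is}\theta)$, and let
\[
\QRCt_\Lambda(T):=\{\varphi\vdash\psi\mid \text{for every }\cdot\is,\ T\vdash\forall\bar x\,(\psi\is\sqsubseteq\varphi\is)\}.
\]
We say that $T$ has \emph{infinite $\Lambda$-height} if the theory $(\dia\alpha^d\top)\is$ is consistent for all $\alpha<\Lambda$ and $d<\omega$. This does not depend on $\cdot\is$, and it holds for every sound $T$. The calculus $\QRC_\Lambda$ is given in Definition~\ref{def:calc}.

\begin{theorem}\label{thm:main}
Let $T$ be a c.e.\ extension of $\isig1$ and let $1\le\Lambda\le\omega+1$. The following are equivalent:
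\begin{enumerate}[label=(\arabic*)]
\item $T$ has infinite $\Lambda$-height;
\item $\QRC_\Lambda=\QRCt_\Lambda(T)$;
\item there is a realization $\cdot\is$ such that, for all $\varphi$ and $\psi$, the sequent $\varphi\vdash\psi$ is derivable in $\QRC_\Lambda$ if and only if $T\vdash\forall\bar x\,(\psi\is\sqsubseteq\varphi\is)$.
\end{enumerate}
Moreover, derivability in $\QRC_\Lambda$ is in $\NP$. It is $\NP$ complete if the signature has a relation symbol of arity four.
\end{theorem}

The theorem of \cite{Escape} is statement (2) for $\Lambda=1$ and sound $T$. For $\Lambda=\omega+1$, the quantifier-free case gives the completeness theorem of \cite{Bek14}, with $\isig1$ in place of $\PA$. For $\Lambda=1$, condition (1) is the familiar one from Visser's work on propositional provability logics \cite{Visser}.

Three things change in the polymodal case. First, merging the axioms of $\QRC_1$ and $\RC$ gives an incomplete system (Remark~\ref{rem:new}). Second, reading formulas as theories and reading them as sentences no longer give the same logic (Theorem~\ref{thm:fin}). In particular the method of \cite{Escape}, which makes each quantifier a finite conjunction, cannot prove Theorem~\ref{thm:main}. Third, the usual Solovay functions for $n$-provability search for a least proof with an oracle, and $\isig1$ lacks the induction to do so.

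Our proof builds on several earlier ideas. The stacking of Solovay functions comes from Japaridze, Ignatiev and Beklemishev \cite{Japaridze,Ignatiev,Bek11}, and the use of infinitely many of them at once from \cite{Bek14}. Using the parse tree of a formula as its canonical model is due to Dashkov \cite{Dashkov}. Artemov and Japaridze \cite{AJ} added a predicate part to Solovay's construction, and we take the coding of individuals by residues from \cite{Escape}. To these we add time stamps that bound the range of the quantifiers, and a substitute for the least proof (Lemma~\ref{lem:sel}).

\subsection{Overview of the paper}

Section~\ref{sec:calc} presents the calculus, and Section~\ref{sec:pos} gives a combinatorial condition that implies derivability. Section~\ref{sec:arith} proves arithmetical soundness. Section~\ref{sec:runs} sets up the Solovay construction, which Section~\ref{sec:compl} uses to refute every sequent that fails the combinatorial condition. This closes the circle and yields Theorem~\ref{thm:main}. Section~\ref{sec:fin} treats formulas as sentences, and Section~\ref{sec:future} lists what remains open.

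\section{Quantified Reflection Calculus with many modalities}\label{sec:calc}

Fix $\Lambda$ and a computable relational signature. Formulas are built from $\top$ and atoms $S(\bar x)$ with $\land$, $\forall x$, and $\dia\alpha$ for $\alpha<\Lambda$. We omit individual constants. They are realized as free variables in \cite{Escape}, and the rules there allow exchanging them for fresh variables.

A formula is \emph{$\alpha$-low} if it is built with $\land$ and $\forall$ from $\top$ and from formulas $\dia\beta\psi$ with $\beta<\alpha$. Here $\psi$ is arbitrary.

\begin{definition}[$\QRC_\Lambda$]\label{def:calc}
The axioms and rules are the following, where $y$ must be free for $x$ in each substitution:
\begin{enumerate}[label=(\roman*)]
\item $\varphi\vdash\top$, \ $\varphi\vdash\varphi$, \ $\varphi\land\psi\vdash\varphi$, \ and $\varphi\land\psi\vdash\psi$;
\item from $\varphi\vdash\psi$ and $\varphi\vdash\chi$ infer $\varphi\vdash\psi\land\chi$;
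\item from $\varphi\vdash\psi$ and $\psi\vdash\chi$ infer $\varphi\vdash\chi$;
\item from $\varphi\vdash\psi$ infer $\varphi\vdash\forall x\,\psi$, if $x\notin\fv(\varphi)$;
\item from $\varphi[x{\leftarrow}y]\vdash\psi$ infer $\forall x\,\varphi\vdash\psi$;
\item from $\varphi\vdash\psi$ infer $\varphi[x{\leftarrow}y]\vdash\psi[x{\leftarrow}y]$;
\item from $\varphi\vdash\psi$ infer $\dia\alpha\varphi\vdash\dia\alpha\psi$;
\item[(M)] $\dia\alpha\varphi\vdash\dia\beta\varphi$, for $\beta<\alpha$;
\item[(J)] $\dia\alpha\varphi\land\dia\beta\psi\vdash\dia\alpha(\varphi\land\dia\beta\psi)$, for $\beta<\alpha$;
\item[(C)] $\dia\beta(\dia\alpha\varphi\land\pi)\vdash\dia\beta(\varphi\land\pi)$, for $\beta\le\alpha$ and $\alpha$-low $\pi$;
\item[(P)] $\dia\omega\varphi\vdash\varphi$, if $\Lambda=\omega+1$.
\end{enumerate}
\end{definition}

With $\pi=\top$, the \emph{conservation} axiom (C) gives transitivity, $\dia\alpha\dia\alpha\varphi\vdash\dia\alpha\varphi$. Every $0$-low formula is equivalent to $\top$, so for $\Lambda=1$ we get the calculus of \cite{Escape}. Apart from (C), everything above comes from \cite{QRC1} or \cite{Bek14}.

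\begin{remark}\label{rem:new}
For $\Lambda\ge2$, axiom (C) cannot be replaced by transitivity. Consider its instance
\[
\dia0\bigl(\dia1Q\land\forall x\,\dia0S(x)\bigr)\vdash\dia0\bigl(Q\land\forall x\,\dia0S(x)\bigr).
\]
Take a Kripke model with worlds $0,1$ of domain $\{a\}$ and worlds $2,3$ of domain $\{a,b\}$. Let $R_0$ be the usual strict order together with $(2,2)$, let $R_1=\{(1,2)\}$, and let the other relations be empty. The only true atoms are $Q$ at $2$ and $S(a)$ at $3$. The relations are transitive, domains grow along them, $R_1\subseteq R_0$, and $R_1^{-1}R_0\subseteq R_0$. Hence transitivity and all axioms and rules other than (C) are sound in this model. The displayed sequent fails at $0$.
\end{remark}

\section{Positions}\label{sec:pos}

A formula is \emph{normal} if it is a finite conjunction of clauses, the empty conjunction being $\top$. A \emph{clause} is a formula $\forall\bar y\,A$ with $A$ prime and $\bar y$ possibly empty. A formula is \emph{prime} if it is an atom or has the form $\dia\alpha\chi$ with $\chi$ normal.

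Distributing $\forall$ over $\land$ gives a provably equivalent normal form in polynomial time. We always rename bound variables so that different quantifiers bind different variables, none of which is also used freely. For normal $\psi$, we then have $\varphi\vdash\psi$ if and only if $\varphi\vdash A$ for each clause $\forall\bar y\,A$ of $\psi$. So it is enough to study sequents $\varphi\vdash A$ with $\varphi$ normal and $A$ prime.

Fix a normal $\varphi$. Its \emph{tree} has root $\varphi$. Each clause $\forall\bar x\,\dia\alpha\gamma$ of a node gives an edge from that node to a new node $\gamma$. This edge has \emph{label} $\alpha$ and \emph{variables} $\bar x$.

A \emph{path} $p$ is a sequence of consecutive edges $e_1,\dots,e_r$ starting at the root, together with a \emph{value} $p(x)$ for each variable $x$ of these edges. We use the following notation:
\begin{itemize}
\item $\eps$ is the empty path, and $p|l$ is the initial segment of $p$ of length $l$;
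\item $\gamma_p$ is the node at which $p$ ends;
\item $\At(p)$ is the set of atoms with an occurrence in $\gamma_p$ that lies in the scope of no $\dia n$ of $\gamma_p$ with $n$ finite;
\item $p<_\alpha p'$ means that $p'$ properly extends $p$ and all the added edges have labels $\ge\alpha$.
\end{itemize}

\begin{definition}
A \emph{position} is a tuple $P=(p;X_0,\dots,X_r)$, where $p$ is a path of length $r$ and $X_0\subseteq\dots\subseteq X_r$ are finite non-empty sets of variables not bound in $\varphi$. We require that $\fv(\varphi)\subseteq X_0$ and that the values of $p$ on the variables of $e_{l+1}$ lie in $X_l$.
\end{definition}

Informally, $X_l$ holds the variables with which the quantifiers of the $l$-th node may be instantiated.

\begin{definition}\label{def:force}
Let $A$ be prime, with its free variables in $X_r$ and its bound variables outside $X_r$. We define $P\Vdash A$ by induction on $A$.
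\begin{itemize}
\item $P\Vdash S(\bar y)$ if there are $S(\bar v)\in\At(p)$ and a map $f$ from the variables of $\varphi$ to $X_r$ that extends the values of $p$, fixes $\fv(\varphi)$, and sends $\bar v$ to $\bar y$.
\item $P\Vdash\dia\alpha\chi$ if there are $i\le r$ and a path $p'$ with $p|i<_\alpha p'$ such that:
\begin{enumerate}[label=(\alph*)]
\item the edges $e_{i+1},\dots,e_r$ of $p$ have labels $>\alpha$;
\item the values of $p'$ lie in $X_i$ on its $(i+1)$-th edge, and in $X_r$ on its later edges;
\item for each clause $\forall\bar y\,B$ of $\chi$, we have $P[i,p',\bar y]\Vdash B$, where
\[
P[i,p',\bar y]:=(p';X_0,\dots,X_i,X_r\cup\bar y,\dots,X_r\cup\bar y).
\]
\end{enumerate}
\end{itemize}
\end{definition}

Thus a modality is handled by retreating over edges with larger labels and then advancing. The fresh variables $\bar y$ become available at the nodes just entered, but not at the older ones.

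\begin{lemma}\label{lem:derive}
If $(\eps;X)\Vdash A$, then $\varphi\vdash A$ in $\QRC_\Lambda$.
\end{lemma}
\begin{proof}
For a position $P$, let $\alpha_l$ be the label of $e_l$, and let $\gamma_l$ be $\gamma_{p|l}$ with the values of $p$ substituted. Note that $\gamma_l\vdash\dia{\alpha_{l+1}}\gamma_{l+1}$ and $\fv(\gamma_{l+1})\subseteq X_l$. We show by induction on $A$ that if $P\Vdash A$, then there are $\pi_0=\top,\pi_1,\dots,\pi_r$ such that:
\begin{itemize}
\item each $\pi_{l+1}$ is a conjunction of formulas $\dia\beta\delta$ with $\beta<\alpha_{l+1}$, and $\fv(\pi_{l+1})\subseteq X_l$;
\item $\gamma_l\land\pi_l\vdash\pi_{l+1}$ for $l<r$, and $\gamma_r\land\pi_r\vdash A$.
\end{itemize}
The lemma is the case $r=0$.

If $A$ is an atom, then $\gamma_r\vdash A$ by instantiating quantifiers according to $f$ and applying (P). Take every $\pi_l$ to be $\top$.

Let $A=\dia\alpha\chi$, with witnesses $i$ and $p'$, and let $r'$, $\alpha'_l$, $\gamma'_l$ refer to $p'$. For each clause $c=\forall\bar y\,B$ of $\chi$, the induction hypothesis at $P[i,p',\bar y]$ gives formulas $\pi^c_l$. Put
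\[
\pi'_l:=\bigwedge_c\pi^c_l\quad(l\le i+1),\qquad
\pi'_l:=\bigwedge_c\forall\bar y\,\pi^c_l\quad(i+1<l\le r').
\]
The variables $\bar y$ are not free in any $\gamma'_l$, nor in $\pi^c_l$ for $l\le i+1$. The quantifier rules therefore give $\gamma'_l\land\pi'_l\vdash\pi'_{l+1}$ for $l<r'$, and $\gamma'_{r'}\land\pi'_{r'}\vdash\chi$. Each $\pi'_l$ with $l\ge1$ is $\alpha'_l$-low.

For $i<l\le r'$, let $\delta_l:=\dia\alpha(\gamma'_l\land\pi'_l)$. Since $\pi'_{i+1}$ is a conjunction of diamonds with indices below $\alpha'_{i+1}$, axioms (J) and (M) give
\[
\gamma_i\land\pi'_i\ \vdash\ \dia{\alpha'_{i+1}}\gamma'_{i+1}\land\pi'_{i+1}\ \vdash\ \delta_{i+1}.
\]
For $i<l<r'$, axiom (C) gives
\[
\delta_l\ \vdash\ \dia\alpha\bigl(\dia{\alpha'_{l+1}}\gamma'_{l+1}\land\pi'_{l+1}\bigr)\ \vdash\ \delta_{l+1}.
\]
Also $\delta_{r'}\vdash A$, and so $\delta_{i+1}\vdash A$. Now take $\pi_l:=\pi'_l$ for $l\le i$ and $\pi_l:=\delta_{i+1}$ for $i<l\le r$. These have the required form by (a), and because $\fv(\delta_{i+1})\subseteq X_i$.
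\end{proof}

\section{Arithmetical semantics}\label{sec:arith}

Let $T$ be an extension of $\isig1$ with a bounded axiomatization $\tau(u)$. An \emph{axiomatization} is a $\Sigma_1$ formula $\sigma(u)$, possibly with parameters, that defines a set of sentences. Its provability predicate is $\Box_\sigma$. Codes of proofs include witnesses for the axioms used, so that checking a proof is primitive recursive.

For $n\ge1$, let $\Tr_n$ be the usual $\Pi_n$ truth definition for $\Pi_n$ sentences. Put
\[
[n]_\sigma\theta:=\exists\xi\,\bigl(\Tr_n(\xi)\land\Box_\sigma(\xi\to\theta)\bigr),\qquad
[0]_\sigma:=\Box_\sigma,\qquad
\Con_n(\sigma):=\neg[n]_\sigma\bot.
\]
We write $[n]$ for $[n]_\tau$. Free variables under a box are understood to be replaced by their numerals.

A family of theorems of $T$ is \emph{verifiable} if $\isig1$ proves that all its members are theorems of $T$. Whenever we give a $T$-proof for each value of a parameter such as $n$, the proof is built by primitive recursion on the parameter. The family is then verifiable, and may be used under a box with a variable in place of the parameter.

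The following facts are standard \cite{HP,Bek05}, and they hold verifiably in $T$.
\begin{enumerate}[label=(A\arabic*)]
\item The predicate $[n]_\sigma$ is closed under modus ponens and grows with $n$ and with the theorems of $\sigma$. The formula $\Con_n(\sigma)$ is $\Pi_{n+1}$.
\item $\theta(\bar x)\to[n]\theta(\bar x)$ for every $\Sigma_{n+1}$ formula $\theta$.
\item $\Tr_n(\gnum\xi)\leftrightarrow\xi$ for every $\Pi_n$ sentence $\xi$.
\item For $n\ge2$, $\Con_n(\tau)$ implies each axiom of $\isig{n-1}$ (see \cite{Leivant}).
\end{enumerate}
We also use that $\isig k$ proves finite choice for $\Sigma_k$ formulas, and the least number principle for formulas built from $\Sigma_k$ formulas with connectives and bounded quantifiers \cite[Chapter~I]{HP}.

\begin{definition}
A \emph{realization} assigns to each relation symbol $S$ an axiomatization $S\is(u,\bar x)$, with one parameter for each argument of $S$. It is extended as follows:
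\begin{itemize}
\item $\top\is:=\tau(u)$ and $S(\bar x)\is:=S\is(u,\bar x)\lor\tau(u)$;
\item $(\varphi\land\psi)\is:=\varphi\is\lor\psi\is$ and $(\forall x\,\varphi)\is:=\exists x\,\varphi\is$;
\item $(\dia n\varphi)\is:=\tau(u)\lor u=\gnum{\Con_n(\varphi\is)}$;
\item $(\dia\omega\varphi)\is:=\tau(u)\lor\exists n\,(u=\gnum{\Con_n(\varphi\is)})$.
\end{itemize}
Inside the corners, the free variables of $\varphi$ are replaced by their numerals. For an assignment $g$ of numbers to variables, $\varphi\is(g)$ is the corresponding instance of $\varphi\is$.
\end{definition}

This combines the definitions of \cite{Escape} and \cite{Bek14}. By $\Sigma_1$ collection, to prove $\sigma\sqsubseteq\sigma'$ it is enough to show that each axiom of $\sigma$ is a theorem of $\sigma'$.

\begin{theorem}[Arithmetical soundness]\label{thm:sound}
If $\varphi\vdash\psi$ in $\QRC_\Lambda$, then $\isig1\vdash\forall\bar x\,(\psi\is\sqsubseteq\varphi\is)$ for every realization.
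\end{theorem}
\begin{proof}
By induction on the derivation. Items (i)--(vi) are properties of unions and of renaming parameters, as in \cite{QRC1}. Rule (vii) and axiom (M) follow from (A1).

For (J), let $n>\beta$ be finite. By (A2), $T$ proves that $\Con_\beta(\psi\is)$ implies $[n]\Con_\beta(\psi\is)$. So it proves that $\Con_n(\varphi\is)$ and $\Con_\beta(\psi\is)$ imply $\Con_n((\varphi\land\dia\beta\psi)\is)$. If $\alpha=\omega$, use this for all $n>\beta$, together with (A1).

For (P), let $\theta$ be an axiom of $\varphi\is$. Then $T\vdash\Box_{\varphi\is}\theta$, and $T\vdash\neg\theta\to[n]\neg\theta$ for large $n$. Hence $T\vdash\Con_n(\varphi\is)\to\theta$.

For $\alpha=\omega$, axiom (C) follows from (P) and (vii). So let $\alpha=n$ be finite and reason in $\isig1$. Suppose that $(\varphi\land\pi)\is$ refutes a $\Pi_\beta$ sentence $\xi$, where $\xi=\top$ if $\beta=0$. Then $\varphi\is$ refutes $\xi\land\zeta$, where $\zeta$ is a finite conjunction of axioms of $\pi\is$ of the form $\Con_j(\cdot)$ with $j<n$. This sentence is equivalent to a $\Pi_n$ sentence, so $T\vdash\Con_n(\varphi\is)\to\neg(\xi\land\zeta)$ by (A2). Thus $(\dia n\varphi\land\pi)\is$ refutes $\xi$ too. We have shown that $\Con_\beta((\dia n\varphi\land\pi)\is)$ implies $\Con_\beta((\varphi\land\pi)\is)$, as needed.
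\end{proof}

Define
\[
T^+:=T+\{\Con_0((\dia\alpha^d\top)\is)\mid\alpha<\Lambda,\ d<\omega\}.
\]
If $\beta\le\alpha$ and $d'\le d$, then $\dia\alpha^{d+1}\top\vdash\dia0\dia\beta^{d'}\top$. By soundness, each finite part of $T^+$ is contained in some $(\dia\alpha^{d+1}\top)\is$. So $T^+$ is consistent whenever $T$ has infinite $\Lambda$-height. If $T$ is sound, then so is each $(\dia\alpha^d\top)\is$, by induction on $d$, and so is $T^+$.

\section{A Solovay construction over weak theories}\label{sec:runs}

At level $n$, a Solovay function waits for the first of several theories to become $n$-inconsistent. Finding the first one takes $\isig n$. The next lemma makes a choice using only the induction that $\Con_n(\tau)$ itself provides. The idea is to examine the theories in turn, and to choose the one whose examination never ends.

\begin{lemma}[Selection]\label{lem:sel}
Fix $q\ge1$, and let $U_0,\dots,U_{q-1}$ be axiomatizations that provably extend $T$. From $n$ and the $U_i$ one can construct, primitive recursively, a formula $W(i,z)$ such that $T$ verifiably proves the following, for $i<q$:
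\begin{enumerate}[label=(S\arabic*)]
\item at most one pair $(i,z)$ satisfies $W$;
\item $W(i,z)\to[n]W(i,z)$;
\item $W(i,z)\to\neg\Con_n(U_i)$;
\item $\Con_n(U_i)\to\forall Z\,[n]\,\forall z{\le}Z\,\neg W(i,z)$;
\item $\Con_n(\tau)\land\bigvee_{i<q}\neg\Con_n(U_i)\to\exists i{<}q\,\exists z\,W(i,z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=0$, consider the numbers $qb+i'$ such that $i'<q$ and $b$ codes a $U_{i'}$-proof of $\bot$. Let $W(i,z)$ say that $z$ is the least of them and $z\equiv i\pmod q$. All the claims are immediate from $\Sigma_1$ completeness and the least number principle.

Let $n\ge1$. Let $D(i,z)$ be a $\Pi_n$ prenex form of the disjunction of all $\Pi_n$ sentences whose negation has a $U_i$-proof with code at most $z$. Provably, $U_i\vdash\neg D(i,z)$, and $T\vdash D(i,z)\to D(i,z')$ for $z\le z'$. Write $\Tr_n(D(i,z))$ as $\forall w\,\neg C(i,z,w)$, with $C$ in $\Pi_{n-1}$.

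A \emph{trace} is a coded sequence $z_0=0,z_1,\dots,z_j$ such that, for each $l<j$,
\[
z_{l+1}=z_l+1+w_l,\quad\text{where $w_l$ is the least $w$ with }C(l\bmod q,z_l,w).
\]
It is \emph{terminal} if $\Tr_n(D(j\bmod q,z_j))$. Let $W(i,z)$ say that there is a terminal trace with $j\bmod q=i$ and $z_j=z$. We reason in $T$.

(S1) Two coded sequences that disagree have a first disagreement, by bounded induction. So of any two traces, one is an initial segment of the other. A terminal trace has no proper extension.

(S2) We may assume $\Con_n(\tau)$, since otherwise everything is $[n]$-provable. Take a terminal trace. The terminal condition is $\Pi_n$, and the condition $\forall l{<}j\;C(l\bmod q,z_l,w_l)$ is also at most $\Pi_n$. Both are $[n]$-provable by (A2). What remains is
\[
\forall l{<}j\;\forall w{<}w_l\;\neg C(l\bmod q,z_l,w).
\]
For $n=1$ this is primitive recursive. For $n\ge2$ we have $\isig{n-1}$ by (A4), so there is a coded function giving witnesses for all these $\Sigma_{n-1}$ statements. That it does so is a $\Pi_{n-1}$ fact. This fact is $[n]$-provable and implies the display.

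(S3) If $W(i,z)$, then $D(i,z)$ is a true $\Pi_n$ sentence that $U_i$ refutes.

(S4) If $\Con_n(U_i)$, then $\neg\Tr_n(D(i,Z))$, so $[n]\neg D(i,Z)$ by (A2) and (A3). For each $z\le Z$, the theory $T$ proves that $W(i,z)$ implies $D(i,z)$, and hence $D(i,Z)$.

(S5) Assume $\Con_n(\tau)$, so that $\isig{n-1}$ holds. Let $b$ code a $U_i$-refutation of a true $\Pi_n$ sentence. For $z\ge b$ we have $[n]D(i,z)$. It follows that $\Tr_n(D(i,z))$, since otherwise $[n]\neg D(i,z)$ as well.

The traces with all entries at most $b$ have bounded codes, and they are defined from $C$ with bounded quantifiers. So there is a longest one. Any trace that is not terminal can be extended by one entry, by the least number principle for $C$. Extend the longest one in this way, up to $q$ times. The new entries exceed $b$, and $q$ consecutive indices include one congruent to $i$. So we reach a terminal trace.
\end{proof}

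Now fix a normal formula $\varphi$ and a number $m\ge1$. A \emph{world} is either a path in the tree of $\varphi$ with values in $\{0,\dots,m-1\}$, or an extra object $*$. There are finitely many worlds. We extend the relations $<_n$ by the single pair $*<_0\eps$.

A \emph{run} $\rho$ is a finite sequence of \emph{moves} $(t_l,n_l,z_l)$, with $n_1\le n_2\le\cdots$ and $t_{l-1}<_{n_l}t_l$, where $t_0:=*$. We call $t_l$ the \emph{target}, $n_l$ the \emph{level}, and $z_l$ the \emph{stamp} of the move. The last target is $\last(\rho)$, which is $*$ if $\rho$ is empty. The moves of level at most $n$ form an initial segment $\rho_{\le n}$, and $\rho$ is an \emph{$n$-run} if $\rho=\rho_{\le n}$. Note that a non-empty run begins with a move $(\eps,0,z)$.

Suppose that we are given a $\Sigma_1$ family of axiomatizations $U_{n,t}$. For each $n$ and each world $s$, apply Lemma~\ref{lem:sel} to the $U_{n,t}$ with $s<_nt$, if there are any. Write the resulting formula as $W_n(s,t,z)$, and put
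\[
\Stay_n(s):=\bigwedge_{s<_nt}\Con_n(U_{n,t}).
\]
An $n$-run $\rho$ is \emph{$n$-reached} if $W_{n_l}(t_{l-1},t_l,z_l)$ holds for each of its moves and $\Stay_j(\last(\rho_{\le j}))$ holds for each $j<n$. It is \emph{$n$-final} if also $\Stay_n(\last(\rho))$ holds. For each $n$ these are arithmetical formulas, since there are finitely many $n$-runs apart from the stamps. Let $L_n(t)$ say that some $n$-final run ends in $t$.

The sentence $L_k(t)$ is obtained primitive recursively from $k$, $t$, and the code of the family. By the diagonal lemma we can choose the family so that, provably in $\isig1$,
\[
U_{n,t}=T+\{L_k(t)\mid k\ge n\}.
\]

We cannot prove that final runs always exist, so we need a weaker notion too. A $k$-run $\rho$ is \emph{$k$-faithful} if, for each $j\le k$, every $j$-final run equals $\rho_{\le j}$.

\begin{lemma}[Embedding]\label{lem:emb}
For $n\le k$, the theory $T$ verifiably proves the following.
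\begin{enumerate}[label=(E\arabic*)]
\item If $\rho$ is $n$-reached and $\rho'$ is $k$-final, then $\rho'$ is $\rho$ followed by zero or more moves of level at least $n$. Moreover, $\rho'_{\le n}$ is the only $n$-final run, and $\rho'$ is $k$-faithful.
\item If $\Con_n(\tau)$, then there is an $n$-final run.
\item If $\rho$ is $n$-reached, then $[n](\rho\text{ is $n$-reached})$.
\item If $\rho$ is $n$-reached, then either $\rho$ is $k$-final, or $\rho$ has a proper $k$-faithful extension by moves of level at least $n$.
\item If $\rho$ is non-empty and $n$-final, then for all sufficiently large $K$ it is $[n]$-provable that $\rho$ has a proper $K$-faithful extension by moves of level at least $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the following procedure on pairs $(\rho,j)$, started at the empty run and $j=0$. Let $s=\last(\rho)$. If $\Stay_j(s)$, pass to $(\rho,j+1)$. If $W_j(s,t,z)$, append $(t,j,z)$ to $\rho$ and keep $j$. If neither applies, the procedure is stuck.

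By (S1) and (S3), the procedure is deterministic. A run $\rho$ is $j$-reached exactly when the procedure visits $(\rho,j)$. The length of runs is bounded in terms of $\varphi$, so following the procedure up to level $k$ is a finite case distinction and needs no induction.

Item (E1) follows from determinism. For (E2), by (S5) and (A1) the procedure is not stuck at any level $j\le n$. Item (E3) follows from (S2), and from (A2) because $\Stay_j(s)$ is $\Pi_{j+1}$.

For (E4), continue the procedure from $(\rho,n)$. If it gets past level $k$, it yields a $k$-final run, which is either $\rho$ or an extension as required. Otherwise it is stuck at some $(\rho'',j)$ with $n\le j\le k$. Then $\Stay_j(\last(\rho''))$ is false, so there is a $t$ with $\last(\rho'')<_jt$. Append $(t,j,0)$ to $\rho''$. The result is $k$-faithful, since it agrees with the final runs of levels below $j$, and there are no final runs of level $j$ or higher.

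For (E5), let $(s,n',z)$ be the last move of $\rho$. By (S3), $U_{n',s}$ is $n'$-inconsistent. So for all large $K$ we have $[n]\neg\bigwedge_{n'\le j\le K}L_j(s)$, and thus $[n](\rho\text{ is not $K$-final})$. Now combine (E3) with (E4) under the box.
\end{proof}

\section{Arithmetical completeness}\label{sec:compl}

We keep $\varphi$ and $m$ as above. Fix also a number $N\ge1$ greater than all finite labels of $\varphi$, a set $X$ such that $(\eps;X)$ is a position, and an injection $g_0\colon X\to\{0,\dots,m-1\}$. All congruences are modulo $m$.

Let $\rho$ be a non-empty run, and let $t=\last(\rho)$ have length $r$. For $l\le r$, let $\st_l(\rho)$ be the stamp of the first move of $\rho$ whose target has length at least $l$. Thus $\st_r(\rho)$ is the last stamp of $\rho$. An assignment $h$ of numbers to the variables of $\varphi$ \emph{fits} $\rho$ if it agrees with $g_0$ on $\fv(\varphi)$ and
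\[
h(x)\equiv t(x)\quad\text{and}\quad h(x)\le\st_l(\rho)
\]
for each $l<r$ and each variable $x$ of the $(l+1)$-th edge of $t$. We write $\rho\Vdash S(\bar a)$ if $h(\bar v)=\bar a$ for some $S(\bar v)\in\At(t)$ and some $h$ that fits $\rho$.

\begin{definition}[$\cdot\ois$]
Let $H^S_k(\bar a)$ say that some non-empty $k$-final run $\rho$ satisfies $\rho\Vdash S(\bar a)$. The realization $\cdot\ois$ interprets $S(\bar a)$ by the axioms $H^S_k(\bar a)$ for $k\ge N$.
\end{definition}

For a path $t$ that is a world, let $F_k(t,h)$ say that some $k$-final run ends in $t$, is fitted by $h$, and has last stamp at least $k$. Put $V_{n,t,h}:=T+\{F_k(t,h)\mid k\ge n\}$.

\begin{lemma}[Truth Lemma: positive]\label{lem:pos}
For each world $t\ne*$,
\[
\isig1\vdash\forall n\,\forall h\,\bigl(\gamma_t\ois(h)\sqsubseteq V_{n,t,h}\bigr).
\]
\end{lemma}
\begin{proof}
We use external induction on $t$, from the leaves to the root. Reason in $\isig1$, and fix $n$, $h$, and an axiom of $\gamma_t\ois(h)$ that is not an axiom of $T$. It comes from a clause $\forall\bar x\,B$ of $\gamma_t$. Fitting a run that ends in $t$ does not depend on the values of $\bar x$, so we may change those values and assume that it is an axiom of $B\ois(h)$.

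Suppose that $B=S(\bar v)$, so that the axiom is $H^S_j(h(\bar v))$ with $j\ge N$. Take $k\ge n,j$ and reason in $T+F_k(t,h)$, which provides a run $\rho$. The run $\rho_{\le j}$ is $j$-final and is fitted by $h$. The edges from $\last(\rho_{\le j})$ to $t$ have labels greater than $j$, so their labels are $\omega$. Hence $S(\bar v)\in\At(\last(\rho_{\le j}))$, and the axiom follows.

Suppose that $B=\dia\alpha\gamma$, so that the axiom is $\Con_j(\gamma\ois(h))$ for some finite $j\le\alpha$. Let $t'$ extend $t$ by the edge of this clause, with the residues of $h(\bar x)$ as values. Take $k$ greater than $n$, $j$, and all values of $h$, and reason in $T+F_k(t,h)$, which provides a run $\rho$. By the induction hypothesis it is enough to prove $\Con_j(V_{j,t',h})$.

Let $s:=\last(\rho_{\le j})$. Then $s<_jt'$ and $\Stay_j(s)$. So $\Con_j(U_{j,t''})$ holds whenever $s<_jt''$, and in particular for $t''=t'$. Take any $Z\ge k$. By (E3) and (S4), the following sentence $\xi_Z$ is $[j]$-provable:
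\begin{quote}
$\rho_{\le j}$ is $j$-reached, and $W_j(s'',t'',z)$ implies $z>Z$, for all worlds $s''$ and $t''$ with $s''<_jt''$ and $s<_jt''$.
\end{quote}

We claim that $U_{j,t'}+\xi_Z$ proves $F_{k'}(t',h)$ for $j\le k'\le Z$. In that theory, the $j$-final and $k'$-final runs both end in $t'$, so they are one run $\rho'$. By (E1), $\rho'$ is $\rho_{\le j}$ followed by at least one move of level $j$. By $\xi_Z$, these moves have stamps greater than $Z$. Thus $\st_l(\rho')=\st_l(\rho)$ for $l$ up to the length of $s$, and $\st_l(\rho')>Z$ for larger $l$. It follows that $h$ fits $\rho'$. Here, if $s=t$, we use that $h(x)\le k$ for $x$ in $\bar x$ and that the last stamp of $\rho$ is at least $k$. This proves the claim.

A $j$-inconsistency of $V_{j,t',h}$ would use only axioms with indices below some $Z$. By the claim it would yield a $j$-inconsistency of $U_{j,t'}$, which is impossible.
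\end{proof}

For the negative part we compare runs with positions. Let $P=(p;X_0,\dots,X_r)$ with $X\subseteq X_0$, and let $g$ assign numbers to $X_r$. We say that $(P,g)$ \emph{covers} a non-empty run $\rho$ with end $t$ if:
\begin{enumerate}[label=(C\arabic*)]
\item $g$ extends $g_0$, and its values are pairwise incongruent;
\item $p$ and $t$ have the same edges;
\item if $x$ is a variable of the $(l+1)$-th edge, $y\in X_r$, $g(y)\equiv t(x)$, and $g(y)\le\st_l(\rho)$, then $p(x)=y$;
\item if $l\le r$, $y\in X_r$, and $g(y)\le\st_l(\rho)$, then $y\in X_l$.
\end{enumerate}
For $A$ prime and $K\ge N$, we single out one axiom $A^K(g)$ of $A\ois(g)$:
\[
S(\bar y)^K(g):=H^S_K(g(\bar y)),\qquad
(\dia\alpha\chi)^K(g):=\Con_{\min(\alpha,K)}(\chi\ois(g)).
\]
The pair $(P,A)$ is \emph{small} if all finite indices in $A$ are below $N$, and $m$ is at least $|X_r|$ plus the number of bound variables of $\varphi$ and $A$.

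\begin{lemma}[Truth Lemma: negative]\label{lem:neg}
Let $(P,A)$ be small, with $P\nVdash A$. Then for all $K\ge N$ and all $g$, the theory $T$ verifiably proves that if $(P,g)$ covers a $K$-faithful run, then $\neg A^K(g)$.
\end{lemma}
\begin{proof}
We use external induction on $A$. Fix $K$ and $g$, and reason in $T$. Let $\rho$ be a $K$-faithful run covered by $(P,g)$, let $t=\last(\rho)$, and assume $A^K(g)$.

Suppose that $A=S(\bar y)$. By faithfulness, the run given by $A^K(g)$ is $\rho$. So $h(\bar v)=g(\bar y)$ for some $S(\bar v)\in\At(t)$ and some $h$ that fits $\rho$. By (C1), the map $\bar v\mapsto\bar y$ is well defined and fixes any free variables of $\varphi$ among $\bar v$. By (C3), it agrees with the values of $p$. Hence it extends to a map $f$ witnessing $P\Vdash A$, a contradiction.

Suppose that $A=\dia\alpha\chi$, and let $n:=\min(\alpha,K)$. Our assumption $\Con_n(\chi\ois(g))$ implies $\Con_n(\tau)$. By (E2) and faithfulness, $\rho_{\le n}$ is $n$-final. Let $\last(\rho_{\le n})=t|i$. If $\alpha$ is finite, the later edges of $t$ have labels greater than $n=\alpha$. If $\alpha=\omega$, then $\rho_{\le n}=\rho$ and there are no later edges. So $i$ satisfies condition (a) of Definition~\ref{def:force}.

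Take $K'\ge K$ large enough for (E5) applied to $\rho_{\le n}$, and take $b$ greater than all stamps of $\rho$. Let $\Theta$ be the conjunction of the sentences $B^{K'}(g')$, where $\forall\bar y\,B$ is a clause of $\chi$ and $g'$ extends $g$ to $\bar y$ with values in $[b,b+m)$. These are axioms of $\chi\ois(g)$, and their number is bounded by a standard number. We show $[n]\neg\Theta$, which contradicts $\Con_n(\chi\ois(g))$.

Reason under $[n]$. There is a proper $K'$-faithful extension $\rho'$ of $\rho_{\le n}$ by moves of level at least $n$. Let $t':=\last(\rho')$. Then $t|i<_\alpha t'$; for $\alpha=\omega$ this is because every label $\ge N$ is $\omega$. Also $\st_l(\rho')=\st_l(\rho)$ for $l\le i$.

Define a path $p'$ that extends $p|i$ and has the edges of $t'$. For $l\ge i$ and a variable $x$ of the $(l+1)$-th edge, let $p'(x)$ be the variable $y\in X_r$ with $g(y)\equiv t'(x)$ and $g(y)\le\st_l(\rho')$. There is at most one such $y$. If there is none, let $p'(x)$ be a fixed element of $X$. By (C4) with $l=i$, the path $p'$ satisfies condition (b). Since $P\nVdash A$, there is a clause $\forall\bar y\,B$ of $\chi$ such that $P':=P[i,p',\bar y]$ does not force $B$. The pair $(P',B)$ is small.

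By the size of $m$, we can extend $g$ to $g'$ with values on $\bar y$ in $[b,b+m)$ that are incongruent to each other, to the values of $g$, and to the values of $t'$. Then $(P',g')$ covers $\rho'$:
\begin{itemize}
\item (C1) and (C2) hold by construction.
\item For $y\in X_r$, (C3) is inherited when $l<i$ and holds by the definition of $p'$ when $l\ge i$. For $y$ in $\bar y$ it is vacuous, by the choice of residues.
\item (C4) is trivial for $l>i$. For $l\le i$ it is inherited when $y\in X_r$, and it is vacuous for $y$ in $\bar y$, because $g'(y)\ge b>\st_l(\rho')$.
\end{itemize}
There is only a standard finite number of possibilities for $P'$, $B$ and $g'$, and the induction hypothesis is available under the box for each of them. It gives $\neg B^{K'}(g')$, and hence $\neg\Theta$.
\end{proof}

\begin{theorem}\label{thm:refute}
Suppose that $(\eps;X)\nVdash A$. From $\varphi$, $A$ and $X$ one can compute a realization $\cdot\ois$ and an assignment $g_0$ such that
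\[
T^+\vdash\neg\bigl(A\ois(g_0)\sqsubseteq\varphi\ois(g_0)\bigr).
\]
\end{theorem}
\begin{proof}
Choose $N$ and $m$ as above so that $((\eps;X),A)$ is small, and carry out the construction. Let $\alpha$ be the largest label in the tree of $\varphi$, or $0$ if there is none. Let $d$ be the height of the tree, and put $E:=\dia0\dia\alpha^d\top$.

No position forces $E$. Indeed, the first step gives a path of length at least $1$. No label exceeds $\alpha$, so each of the next $d$ steps makes the path longer.

Reason in $T^+$. By (E2) there is a $0$-final run. Suppose that it is non-empty. By (E4) it extends, possibly trivially, to an $N$-faithful run $\rho$, with end $t$. Let $p$ have the edges of $t$, with $p(x)$ the variable $y\in X$ such that $g_0(y)=t(x)$ if there is one, and any element of $X$ otherwise. Then $((p;X,\dots,X),g_0)$ covers $\rho$. Lemma~\ref{lem:neg} gives $\neg E^N(g_0)$, which contradicts an axiom of $T^+$. So the empty run is $0$-final, which means that $\Con_0(U_{0,\eps})$ holds.

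Let $h$ agree with $g_0$ on $\fv(\varphi)$. For each $k$, the theory $U_{0,\eps}$ proves that the $k$-final run consists of one move $(\eps,0,z)$. By (S4) it also proves $z>k$, and so it proves $F_k(\eps,h)$. Lemma~\ref{lem:pos} now gives $\varphi\ois(g_0)\sqsubseteq U_{0,\eps}$.

On the other hand, $U_{0,\eps}$ proves that the $N$-final run is covered by $((\eps;X),g_0)$. By Lemma~\ref{lem:neg} it proves $\neg A^N(g_0)$. Since $U_{0,\eps}$ is consistent, the axiom $A^N(g_0)$ of $A\ois(g_0)$ is not a theorem of $\varphi\ois(g_0)$.
\end{proof}

\begin{corollary}\label{cor:np}
We have $\varphi\vdash A$ in $\QRC_\Lambda$ if and only if $(\eps;X)\Vdash A$. Derivability is in $\NP$, and it is $\NP$ complete if there is a relation symbol of arity four.
\end{corollary}
\begin{proof}
One direction is Lemma~\ref{lem:derive}. The other follows from Theorems~\ref{thm:sound} and~\ref{thm:refute} with $T=\isig1$, for which $T^+$ is consistent.

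A certificate for $(\eps;X)\Vdash A$ consists of a pair $(i,p')$ for each occurrence of a modality in $A$ and a map $f$ for each occurrence of an atom. It has polynomial size and can be checked in polynomial time.

Hardness is known for $\QRC_1$ \cite{Ned}; here is a short argument for our signature. Take a graph with vertices $\bar x$ and at least one edge, and take further variables $c_1,c_2,c_3$ and $v_e$ for each edge $e$. For $e=\{x_i,x_j\}$ and distinct $a,b\in\{1,2,3\}$, let $S_{e,a,b}$ be $S(v_e,c_1,c_2,c_3)$ with $c_a$ replaced by $x_i$ and $c_b$ by $x_j$. Consider
\[
\forall\bar x\,\dia0\bigwedge_{e,a,b}\dia0S_{e,a,b}\ \vdash\ \dia0\bigwedge_e\dia0S(v_e,c_1,c_2,c_3).
\]
To force the right side, the first step must advance exactly one edge of the tree. It must give $\bar x$ values so that the two ends of each $e$ receive two different $c_a$. This is possible exactly when the graph is $3$-colorable.
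\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claims about complexity are in Corollary~\ref{cor:np}. By Theorem~\ref{thm:sound}, (3) implies (2).

To see that (2) implies (1), suppose that $(\dia\alpha^d\top)\is$ is inconsistent. Then $T$ proves that it is, so $\dia\alpha^d\top\vdash\dia\alpha^{d+1}\top$ belongs to $\QRCt_\Lambda(T)$. This sequent is not derivable, by Corollary~\ref{cor:np}, since each step lengthens the path in a tree of height $d$.

Now assume (1), so that $T^+$ is consistent. We use a flexible formula in the sense of Kripke \cite{Kripke}. By diagonalization, let the $\Sigma_1$ formula $\Sel(e)$ say that the least $T^+$-proof of a sentence of the form $\neg\Sel(\overline{e'})$ exists and has $e'=e$. Provably, at most one $e$ satisfies $\Sel$. No such proof exists, since for the least one $T^+$ would prove both $\Sel(\overline{e'})$ and its negation. So $T^++\Sel(\overline e)$ is consistent for every $e$.

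Enumerate effectively the underivable sequents $\varphi_e\vdash A_e$ with $\varphi_e$ normal and $A_e$ prime. Let $\circledcirc_e$ be the realizations given by Theorem~\ref{thm:refute}. Using a universal $\Sigma_1$ formula, let $\cdot\is$ interpret $S(\bar a)$ by the axioms
\[
\Sel(\overline e)\to\theta,\qquad\text{for all $e$ and all axioms $\theta$ of }S(\bar a)^{\circledcirc_e}.
\]

For each $e$ and each formula $\chi$, the theory $T+\Sel(\overline e)$ proves that $\chi\is$ and $\chi^{\circledcirc_e}$ have the same theorems for all parameters. We show this by induction on $\chi$. For atoms, $\Sel(\overline e)$ implies $\Box_\tau\Sel(\overline e)$, and also $\Box_\tau\neg\Sel(\overline{e'})$ for all $e'\neq e$. The cases of $\land$ and $\forall$ are unions. For a modality, $\Box_\tau\Sel(\overline e)$ puts the induction hypothesis under the box, so that the corresponding statements $\Con_n$ are $T$-provably equivalent for all $n$.

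Hence the consistent theory $T^++\Sel(\overline e)$ refutes $\forall\bar x\,(A_e\is\sqsubseteq\varphi_e\is)$, and so $T$ does not prove it. If $\varphi\vdash\psi$ is any underivable sequent, there is an $e$ such that $\varphi_e\vdash\varphi$ and $\psi\vdash A_e$ are derivable. By soundness, $T\nvdash\forall\bar x\,(\psi\is\sqsubseteq\varphi\is)$. This proves (3).
\end{proof}

\begin{remark}
If $T$ is sound, then so is $T^+$. By Theorem~\ref{thm:refute}, $\QRC_\Lambda$ is then also the set of sequents whose realizations are all \emph{true}. For $\Lambda=1$ this is proved in \cite{JPJ}.
\end{remark}

\section{A decidable fragment of quantified polymodal provability logic}\label{sec:fin}

Let $\Lambda\le\omega$. A \emph{finitary realization} $\cdot^*$ sends each relation symbol to an arithmetical formula of the same arity. It commutes with $\top$, $\land$ and $\forall$, and $(\dia n\varphi)^*:=\neg[n]\neg\varphi^*$. Let $\QRCf_\Lambda$ be $\QRC_\Lambda$ together with the axiom
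\[
\dia n\varphi\land\pi\vdash\dia n(\varphi\land\pi),\qquad\text{for $n$-low }\pi.\tag{J$\forall$}
\]

For $\Lambda=1$ this adds nothing, in agreement with \cite{Escape}. For $\Lambda\ge2$ it does, because the instance
\[
\dia1Q\land\forall x\,\dia0S(x)\vdash\dia1\bigl(Q\land\forall y\,\dia0S(y)\bigr)
\]
is not derivable in $\QRC_\Lambda$. To force $\dia0S(y)$ after the first step, one has to retreat to the root, where $y$ is not available.

\begin{theorem}\label{thm:fin}
Let $1\le\Lambda\le\omega$, and let $T$ be a c.e.\ extension of $\isig1$ of infinite $\Lambda$-height. Then $\varphi\vdash\psi$ is derivable in $\QRCf_\Lambda$ if and only if $T\vdash\forall\bar x\,(\varphi^*\to\psi^*)$ for every finitary realization. The complexity bounds of Corollary~\ref{cor:np} hold for $\QRCf_\Lambda$ too.
\end{theorem}
\begin{proof}
For soundness, an $n$-low formula is realized by a formula equivalent to a $\Pi_n$ one, so (J$\forall$) and (J) follow from (A2). Axiom (C) follows from (J$\forall$) and from $[\beta]\theta\to[\beta][\alpha]\theta$ for $\beta\le\alpha$. The other axioms and rules follow from (A1) and first-order logic.

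For completeness, use only positions in which all the $X_l$ are equal, and let $P[i,p',\bar y]$ add $\bar y$ to every $X_l$. Lemma~\ref{lem:derive} holds for the resulting forcing relation and $\QRCf_\Lambda$. In its proof, allow $\pi_l$ to be any $\alpha_l$-low formula, put $\pi'_l:=\bigwedge_c\forall\bar y\,\pi^c_l$ for all $l\ge1$, and use (J$\forall$) in place of (J).

In Section~\ref{sec:compl}, delete the inequalities involving stamps from the definition of fitting, from (C3), and from the definition of $p'$. Read the equations $h(\bar v)=\bar a$ and $h(x)=g_0(x)$ as congruences. Condition (C4) is now trivially true. The proof of Lemma~\ref{lem:pos} still applies, with fewer conditions to check. So does that of Lemma~\ref{lem:neg}, whose atomic case needs only congruences, by (C1) and (C3). We thus obtain Theorem~\ref{thm:refute} for the new forcing relation.

There are no labels $\omega$, and so no moves of level $N$ or higher. Hence $H^S_k$ is verifiably equivalent to $H^S_N$ for all $k\ge N$. Moreover, $H^S_N(\bar a)$ now depends only on the residues of $\bar a$. Put $S^*:=H^S_N$. As in \cite{Escape}, an induction on $\chi$ shows that $T$ proves the following, for all $\bar x$:
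\begin{itemize}
\item $\chi^*(\bar x)\leftrightarrow\chi^*(\bar x\bmod m)$;
\item $\chi\ois(\bar x)$ and $T+\chi^*(\bar x)$ have the same theorems.
\end{itemize}
For a modality, use the induction hypothesis under the box. For $\forall$, the first item reduces both the quantifier and the infinite union to the same $m$ instances.

So if $\varphi\vdash A$ is not derivable, then $T^+\vdash\neg\Box_\tau(\varphi^*(g_0)\to A^*(g_0))$. Since $T^+$ is consistent and $\Sigma_1$ complete, $T\nvdash\varphi^*(g_0)\to A^*(g_0)$. General sequents reduce to this case as before. It also follows that derivability coincides with the new forcing relation, to which the proof of Corollary~\ref{cor:np} applies unchanged.
\end{proof}

\section{Future work}\label{sec:future}

Theorem~\ref{thm:main} covers the reflection principles from consistency up to full uniform reflection in the language of arithmetic. Modalities beyond $\omega$ call for a richer language, such as one with truth predicates, and we have not treated them. Nor have we considered disjunction, existential quantification, or intuitionistic base theories.

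Lemma~\ref{lem:sel} makes no reference to strictly positive formulas. It may therefore help in studying Japaridze's full polymodal logic over fragments of $\PA$.

\begin{thebibliography}{99}

\bibitem{QRC1} A.~de Almeida Borges and J.~J. Joosten. Quantified Reflection Calculus with one modality. In \emph{Advances in Modal Logic 13}, 2020. arXiv:2003.13651.

\bibitem{Escape} A.~de Almeida Borges and J.~J. Joosten. An escape from Vardanyan's Theorem. \emph{Journal of Symbolic Logic} 88(4), 2023. arXiv:2102.13091.

\bibitem{HA} A.~de Almeida Borges and J.~J. Joosten. Strictly positive fragments of the provability logic of Heyting Arithmetic. arXiv:2312.14727.

\bibitem{AJ} S.~N. Artemov and G.~K. Japaridze. Finite Kripke models and predicate logics of provability. \emph{Journal of Symbolic Logic} 55(3):1090--1098, 1990.

\bibitem{Bek05} L.~D. Beklemishev. Reflection principles and provability algebras in formal arithmetic. \emph{Russian Mathematical Surveys} 60(2), 2005.

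\bibitem{Bek11} L.~D. Beklemishev. A simplified proof of arithmetical completeness theorem for provability logic GLP. \emph{Proceedings of the Steklov Institute of Mathematics} 274, 2011.

\bibitem{Bek12} L.~D. Beklemishev. Calibrating provability logic: from modal logic to reflection calculus. In \emph{Advances in Modal Logic 9}, 2012.

\bibitem{Bek14} L.~D. Beklemishev. Positive provability logic for uniform reflection principles. \emph{Annals of Pure and Applied Logic} 165, 2014. arXiv:1304.4396.

\bibitem{Dashkov} E.~V. Dashkov. On the positive fragment of the polymodal provability logic GLP. \emph{Mathematical Notes} 91, 2012.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{Ignatiev} K.~N. Ignatiev. On strong provability predicates and the associated modal logics. \emph{Journal of Symbolic Logic} 58, 1993.

\bibitem{Japaridze} G.~K. Japaridze. The polymodal logic of provability. In \emph{Intensional Logics and Logical Structure of Theories}, pages 16--48. Tbilisi, 1988.

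\bibitem{JPB} J.~J. Joosten and C.~Perini Brogi. Modular proof analysis of unimodal reflection calculi. arXiv:2611.01248, 2026.

\bibitem{JPJ} J.~J. Joosten, C.~Perini Brogi, and D.~de Jongh. The strictly positive fragment of the true quantified provability logic of Peano Arithmetic. arXiv:2612.43614, 2026.

\bibitem{Kripke} S.~A. Kripke. ``Flexible'' predicates of formal number theory. \emph{Proceedings of the American Mathematical Society} 13, 1962.

\bibitem{Leivant} D.~Leivant. The optimality of induction as an axiomatization of arithmetic. \emph{Journal of Symbolic Logic} 48, 1983.

\bibitem{Ned} M.~Nedeljkovi\'c. A sequent calculus for the Quantified Reflection Calculus $\mathrm{QRC}_1$: cut-elimination, interpolation, and NP-completeness. arXiv:2611.33345, 2026.

\bibitem{Solovay} R.~M. Solovay. Provability interpretations of modal logic. \emph{Israel Journal of Mathematics} 25, 1976.

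\bibitem{Vardanyan} V.~A. Vardanyan. Arithmetic complexity of predicate logics of provability and their fragments. \emph{Soviet Mathematics Doklady} 33, 1986.

\bibitem{Visser} A.~Visser. The provability logics of recursively enumerable theories extending Peano Arithmetic at arbitrary theories extending Peano Arithmetic. \emph{Journal of Philosophical Logic} 13, 1984.

\bibitem{VdJ} A.~Visser and M.~de Jonge. No escape from Vardanyan's theorem. \emph{Archive for Mathematical Logic} 45, 2006.

\end{thebibliography}
\end{document}
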